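\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[Spectrality by reduction modulo $p$]{The spectrality of self-affine measures by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,D}$ be a self-affine measure with integer matrix and integer digits. Liu and Wang showed, under a condition on the zeros of the mask polynomial, that conjugation in $GL_n(p)$ preserves admissibility, the existence of infinitely many orthogonal exponentials and, when $p\nmid\det M$, their maximal number. They also characterized the spectrality of a class of planar measures with three digits. We give short, self-contained proofs of these theorems in their full generality. One homomorphism to $\FF_p^n$ expresses each property in terms of a matrix and a set of vectors over $\FF_p$, and conjugation becomes a change of basis.
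\end{abstract}

\maketitle

\section{Introduction}

Consider a compactly supported Borel probability measure $\mu$ on $\RR^n$, and write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A set $\Lambda\subset\RR^n$ is \emph{orthogonal} for $\mu$ if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$. If they are also complete, then $\Lambda$ is a \emph{spectrum} and $\mu$ is a \emph{spectral measure}. We denote by $n^*(\mu)$ the supremum of the cardinalities of the orthogonal sets, or equivalently of the maximal ones. The subject began with Fuglede's work on tilings \cite{F}, and Jorgensen and Pedersen \cite{JP} found the first singular spectral measure without atoms.

Let $M\in M_n(\ZZ)$ be \emph{expanding}, so that every eigenvalue has modulus greater than $1$, and let $D\subset\ZZ^n$ be a finite digit set. The \emph{self-affine measure} $\mu_{M,D}$ is the distribution of $\sum_{k\ge1}M^{-k}d_k$, where the $d_k$ are independent and uniform on $D$. The \emph{mask polynomial} of $D$ and its zero set are
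\[
m_D(x)=\frac1{|D|}\sum_{d\in D}e^{2\pi i\langle d,x\rangle},\qquad
Z_D=\{x\in\RR^n:m_D(x)=0\}.
\]

\begin{de}
The pair $(M,D)$ is \emph{admissible} if, for some $S\subset\ZZ^n$ with $|S|=|D|$, the matrix
$H=|D|^{-1/2}\big[e^{2\pi i\langle M^{-1}d,s\rangle}\big]_{d\in D,s\in S}$ is unitary.
\end{de}

Admissible pairs generate spectral measures. This is due to {\L}aba and Wang \cite{LaW} on the line and to Dutkay, Haussermann and Lai \cite{DHL} in general. In order to simplify a digit set while keeping the matrix integral, Liu and Wang \cite{LW} introduced the following relation.

\begin{de}
Let $p$ be a prime. Two pairs $(M,D)$ and $(\tilde M,\tilde D)$ as above are \emph{conjugate in $GL_n(p)$} if there are $A,B\in M_n(\ZZ)$ such that $AB\equiv I\pmod p$, $\tilde M=AMB$, and either $D=B\tilde D$ or $\tilde D=AD$.
\end{de}

The purpose of this paper is to give simpler proofs of the three main theorems of \cite{LW}. The first two concern invariance. Since $Z_D$ is $\ZZ^n$-periodic and misses $\ZZ^n$, the hypothesis $\mathcal Z_D^n\subset\mathring E_p^n$ of \cite{LW} is the same as $Z_D\subset p^{-1}\ZZ^n$.

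\begin{thm}[\cite{LW}]\label{A}
Let $(M,D)$ and $(\tilde M,\tilde D)$ be conjugate in $GL_n(p)$, and let at least one of $Z_D$, $Z_{\tilde D}$ lie in $p^{-1}\ZZ^n$. Then either both pairs are admissible or neither is.
\end{thm}

\begin{thm}[\cite{LW}]\label{B}
Under the same hypotheses, $\mu_{M,D}$ has an infinite orthogonal set if and only if $\mu_{\tilde M,\tilde D}$ has one. If in addition $p\nmid\det M$, then
$n^*(\mu_{M,D})=n^*(\mu_{\tilde M,\tilde D})\le p^n$.
\end{thm}

The third theorem concerns the generalized Sierpinski measures, whose digit sets are
\begin{equation}\label{digits}
D=B\mathcal D,\qquad \mathcal D=\{(0,0)^t,(1,0)^t,(0,1)^t\},\qquad B\in M_2(\ZZ),\quad 3\nmid\det B.
\end{equation}
The case $B=I$ is due to An, He and Tao \cite{AHT}. A star denotes the conjugate transpose.

\begin{thm}[\cite{LW}]\label{C}
Let $M\in M_2(\ZZ)$ be expanding, let $D$ be as in \eqref{digits}, and let $A\in M_2(\ZZ)$ satisfy $AB\equiv I\pmod 3$. The following are equivalent:
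\begin{enumerate}
\item[(i)] $\mu_{M,D}$ is spectral;
\item[(ii)] $(M,D)$ is admissible;
\item[(iii)] $(AMB)^*(1,-1)^t\in3\ZZ^2$.
\end{enumerate}
\end{thm}

The proofs in \cite{LW} carry frequencies from one measure to the other inside $\RR^n$. As $A$ and $B$ are inverse only modulo $p$, this takes a long chain of inclusions between dilated zero sets, with denominators that grow at each level. Those proofs also use a criterion of Li \cite{Li}, a bound for orders in $GL_n(p)$, the theorems of \cite{AHT} and \cite{DHL}, and a separate non-spectrality theorem proved by cases.

None of these is assumed here, and we never compare the two measures directly. We treat denominators prime to $p$ as units and map the zeros of each Fourier transform to $\FF_p^n$. Theorems \ref{A} and \ref{B} then follow from one short proposition. The implication (i)$\Rightarrow$(iii) of Theorem \ref{C} comes down to reducing a single difference of two frequencies modulo $3$.

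Several ingredients come from earlier work. In Proposition \ref{main}, counting residue classes goes back to Dutkay and Jorgensen \cite[Theorem 3.1]{DJ2}, and lifting by a power of $\det M$ is taken from Liu, Dong and Li \cite{LDL}. Part (ii) of that proposition is a form of Li's criterion, and the progression in its proof also appears in \cite[Proposition 2.2]{WT}. Lemma \ref{levels} is related to the convolution lemma of Dai, He and Lau \cite{DaHL}, and its proof is a shortened form of an argument of Liu and Zhou \cite[Theorem 1.1]{LZ}. Lemma \ref{suff} follows the transfer operator and extreme cycle method of \cite{JP,LaW,DJ1}. It is included so that Theorem \ref{C} does not rest on the much deeper result of \cite{DHL}.

Section 2 sets up the reduction. We prove Theorems \ref{A} and \ref{B} in Section 3, and Theorem \ref{C} in Section 4.

\section{Preliminaries}

When a single pair $(M,D)$ is under discussion, we write
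\[
\mu=\mu_{M,D},\qquad R=M^*,\qquad m=m_D,\qquad Z=Z_D.
\]
By independence, $\hat\mu(\xi)=\int e_\xi\,d\mu=\prod_{j\ge1}m(R^{-j}\xi)$. The factors tend to $1$ geometrically, so the zero set of $\hat\mu$ is
\begin{equation}\label{zeros}
\mathcal Z(\hat\mu)=\bigcup_{j\ge1}R^jZ.
\end{equation}
For a subset $X$ of an abelian group, put $\Delta X=\{x-y:x,y\in X,\ x\ne y\}$. Taking inner products of exponentials, and of the columns of $H$, gives
\begin{equation}\label{orth}
\begin{aligned}
\Lambda\text{ is orthogonal}&\iff\Delta\Lambda\subset\mathcal Z(\hat\mu),\\
H\text{ is unitary}&\iff\Delta(R^{-1}S)\subset Z.
\end{aligned}
\end{equation}
Translation preserves these properties and also completeness, so we may assume $0\in\Lambda$ and $0\in S$ when convenient.

Let $\ZZ_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Its elements can be reduced modulo $p$, so matrices over $\ZZ_{(p)}$ act on $\FF_p^n$. Define
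\[
V=p^{-1}\ZZ_{(p)}^n,\qquad \rho:V\to\FF_p^n,\quad \rho(x)=px\bmod p.
\]
The map $\rho$ is additive, vanishes on $\ZZ^n$, and satisfies $\rho(Tx)=T\rho(x)$ for $T\in M_n(\ZZ_{(p)})$. Representing elements of $\FF_p^n$ by integer vectors, set
\[
W_D=\{v\in\FF_p^n:m_D(v/p)=0\}.
\]
This is well defined by periodicity, and $0\notin W_D$. We call $D$ \emph{$p$-regular} if
\[
Z_D\subset V\qquad\text{and}\qquad\rho(Z_D)=W_D.
\]
Clearly $D$ is $p$-regular when $Z_D\subset p^{-1}\ZZ^n$. The advantage of the weaker condition is that it passes in both directions between conjugate digit sets.

\begin{lemma}\label{transfer}
Let $D=B\tilde D$, where $\tilde D\subset\ZZ^n$, $B\in M_n(\ZZ)$ and $p\nmid\det B$. Then $W_{\tilde D}=B^*W_D$, and $D$ is $p$-regular if and only if $\tilde D$ is.
\end{lemma}

\begin{proof}
The matrix $B^*$ is invertible over $\ZZ_{(p)}$, so it acts bijectively on $\RR^n$, $V$ and $\FF_p^n$. The identity $m_D(x)=m_{\tilde D}(B^*x)$ therefore gives $Z_{\tilde D}=B^*Z_D$ and $W_{\tilde D}=B^*W_D$. The last assertion follows because $B^*$ commutes with $\rho$.
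\end{proof}

\section{The invariance under conjugation in $GL_n(p)$}

In this section we show that every property in Theorems \ref{A} and \ref{B} can be read off from the set $W_D$ and the action of $R$ on $\FF_p^n$.

\begin{pro}\label{main}
Let $D$ be $p$-regular, and put $\Omega=\bigcup_{j\ge1}R^jW_D\subset\FF_p^n$.
\begin{enumerate}
\item[(i)] $(M,D)$ is admissible if and only if some $C\subset\FF_p^n$ satisfies $|C|=|D|$, $RC=\{0\}$ and $\Delta C\subset W_D$.
\item[(ii)] $\mu$ has an infinite orthogonal set if and only if $0\in\Omega$.
\item[(iii)] If $p\nmid\det M$, then $n^*(\mu)=\max\{|C|:C\subset\FF_p^n,\ \Delta C\subset\Omega\}$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Suppose that $H$ is unitary and $0\in S$. Then $R^{-1}S\subset Z\cup\{0\}\subset V$, and $\rho$ maps $\Delta(R^{-1}S)$ into $W_D$, which does not contain $0$. Hence $C=\rho(R^{-1}S)$ has $|D|$ elements, $\Delta C\subset W_D$, and $RC=\rho(S)=\{0\}$. Conversely, represent a given $C$ by integer vectors. Then $S=RC/p$ lies in $\ZZ^n$, and $\Delta(R^{-1}S)=\Delta C/p\subset Z$.

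(ii) By \eqref{zeros}, $\mathcal Z(\hat\mu)\subset V$ and $\rho(\mathcal Z(\hat\mu))=\Omega$. If $0\notin\Omega$, then $\rho$ maps each orthogonal set containing $0$ injectively onto a set $C$ with $\Delta C\subset\Omega$. Thus
\begin{equation}\label{upper}
n^*(\mu)\le\max\{|C|:C\subset\FF_p^n,\ \Delta C\subset\Omega\}\le p^n.
\end{equation}
If $0\in\Omega$, choose $v\in W_D$ and $j\ge1$ with $R^jv=0$. Then $z=v/p\in Z$ and $R^jz\in\ZZ^n$. For $1\le k<l$ we have
\[
R^{kj}z-R^{lj}z=R^{kj}\big(z-R^{(l-k)j}z\big)\in R^{kj}Z.
\]
So the points $R^{kj}z$, $k\ge1$, are distinct and form an orthogonal set.

(iii) Now $R$ is invertible on $\FF_p^n$, so $0\notin\Omega$ and \eqref{upper} holds. Choose $N\ge1$ with $\Omega=\bigcup_{j=1}^NR^jW_D$, and put $q=(\det M)^{N(p-1)}\equiv1\pmod p$. For $1\le j\le N$, the matrix $qR^{-j}$ is integral and is inverse to $R^j$ modulo $p$. Let $\Delta C\subset\Omega$, and represent $C$ by integer vectors. For each $u\in\Delta C$ there is then some $j\in\{1,\dots,N\}$ such that the integer vector $qR^{-j}u$ reduces to an element of $W_D$. This says that $qu/p\in R^jZ$. Hence $(q/p)C$ is orthogonal, and $n^*(\mu)\ge|C|$.
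\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
One of the two digit sets is $p$-regular by hypothesis. Apply Lemma \ref{transfer} to whichever of $D=B\tilde D$ and $\tilde D=AD$ holds. It shows that both sets are $p$-regular. Since $A^*=(B^*)^{-1}$ on $\FF_p^n$, in either case
\[
W_{\tilde D}=B^*W_D\qquad\text{and}\qquad\tilde M^*=B^*M^*(B^*)^{-1}\quad\text{on }\FF_p^n.
\]
Also $|\tilde D|=|D|$. The conditions in Proposition \ref{main}(i) and (ii), and the maximum in (iii), are unaffected by this change of basis. That maximum is at most $p^n$, so both theorems follow.
\end{proof}

\section{The spectrality of planar measures with three digits}

In this section $n=2$, $p=3$, and $M,D,A,B$ are as in Theorem \ref{C}. The matrix $AMB$ need not be expanding. Three unit complex numbers sum to zero exactly when they are the vertices of an equilateral triangle, so $Z_{\mathcal D}=\pm\frac13(1,-1)^t+\ZZ^2$. By Lemma \ref{transfer}, $D$ is $3$-regular and
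\begin{equation}\label{w}
W_D=\{w,-w\},\qquad w=A^*(1,-1)^t\in\FF_3^2.
\end{equation}
Since $(AMB)^*=B^*RA^*$, condition (iii) of Theorem \ref{C} says that $Rw=0$.

We first prove two lemmas, one for necessity and one for sufficiency.

\begin{lemma}\label{levels}
Let $\Lambda$ be a spectrum of $\mu$ with $0\in\Lambda$. For every $j\ge1$, some $\lambda_j\in\Lambda$ lies in $R^jZ$ and in no $R^kZ$ with $k\ge1$, $k\ne j$.
\end{lemma}

\begin{proof}
For $d\in D$, let $\nu_d$ be the distribution of $\sum_kM^{-k}d_k$ conditioned on $d_j=d$. Then $\nu_d\le|D|\mu$, so $\nu_d$ has a bounded density $f_d$ with respect to $\mu$. Moreover, $|\hat\nu_d(\xi)|=\prod_{k\ne j}|m(R^{-k}\xi)|$. If there is no $\lambda_j$ as stated, then \eqref{zeros} and \eqref{orth} show that $\hat\nu_d$ vanishes on $\Lambda\setminus\{0\}$. By completeness $f_d$ is constant, so $\nu_d=\mu$ for every $d$. This is impossible, since the $\nu_d$ have different means.
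\end{proof}

\begin{lemma}\label{suff}
If $(M,D)$ is admissible, then $\mu$ is spectral.
\end{lemma}

\begin{proof}
Choose $S\ni0$ with $H$ unitary, and put $\tau_s\xi=R^{-1}(\xi-s)$. The numbers $m(\tau_s\xi)$ are the coordinates of $H^*$ applied to a unit vector, so
\begin{equation}\label{one}
\sum_{s\in S}|m(\tau_s\xi)|^2=1\qquad(\xi\in\RR^2).
\end{equation}
As $0\in D$, we have $|m(x)|=1$ exactly when $B^*x\in\ZZ^2$. Hence
\[
\Gamma=\{x\in\RR^2:|m(R^jx)|=1\text{ for all }j\ge0\}
\]
is a discrete group of periods of $m$, and $S+R\Gamma\subset\Gamma$. Let $\Lambda$ be the union of all sets $X\subset\Gamma$ with $X\subset S+RX$. The sets $\{0\}$, $\Lambda$ and $S+R\Lambda$ all have this property. Therefore $0\in\Lambda=S+R\Lambda$.

\emph{Orthogonality.} For distinct $s,s'\in S$ and any $\lambda,\lambda'\in\Lambda$, \eqref{orth} gives
\[
(s+R\lambda)-(s'+R\lambda')\in R(Z+\Gamma)=RZ.
\]
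So the sets $s+R\Lambda$ are disjoint, and $\Delta\Lambda\subset RZ\cup R\Delta\Lambda$. If some $x\in\Delta\Lambda$ were outside $\mathcal Z(\hat\mu)$, it would follow that $R^{-k}x\in\Delta\Lambda\subset\Gamma\setminus\{0\}$ for every $k\ge0$. But $R^{-k}x\to0$ and $\Gamma$ is discrete. Thus $\Lambda$ is orthogonal.

\emph{Completeness.} Let $P$ be the orthogonal projection onto the closed span of $\{e_\lambda:\lambda\in\Lambda\}$, and put
\[
Q(\xi)=\|Pe_\xi\|^2=\sum_{\lambda\in\Lambda}|\hat\mu(\xi-\lambda)|^2.
\]
Then $Q$ is continuous, $Q\le1$, and $Q=1$ on $\Lambda$. The exponentials span a dense subspace of $L^2(\mu)$, so it suffices to prove that $Q\equiv1$. Since $\hat\mu(\xi-s-R\lambda)=m(\tau_s\xi)\hat\mu(\tau_s\xi-\lambda)$ for $\lambda\in\Lambda$, we have
\begin{equation}\label{mean}
Q(\xi)=\sum_{s\in S}|m(\tau_s\xi)|^2Q(\tau_s\xi).
\end{equation}

Suppose that $Q\not\equiv1$. In a norm for which $R^{-1}$ is a contraction, take a closed ball $K$ about $0$ so large that $\min_KQ<1$ and $\tau_sK\subset K$ for all $s\in S$. Let $F\subset K$ be the set where this minimum is attained. It is nonempty, closed and disjoint from $\Lambda$. Call $\tau_s\xi$ a \emph{successor} of $\xi$ if $m(\tau_s\xi)\ne0$. By \eqref{one} and \eqref{mean}, each $\xi\in F$ has a successor, and all its successors lie in $F$. In particular,
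\begin{equation}\label{F}
F\subset S+RF.
\end{equation}
If $\xi\in F$ and $\hat\mu(\xi)\ne0$, then each $R^{-k-1}\xi$ is a successor of $R^{-k}\xi$. In the limit we get $0\in F$, which is false. Hence $F\subset\mathcal Z(\hat\mu)\subset(3\det B)^{-1}\ZZ^2$, and the image $[F]$ of $F$ in $\RR^2/\ZZ^2$ is finite. By \eqref{F} we have $[F]\subset R[F]$, so $R$ permutes $[F]$.

Two distinct successors of $\xi\in F$ would differ by an element of $Z$. They would thus give two distinct points of $[F]$ with the same image $[\xi]$ under $R$. So $\xi$ has just one successor $\eta$, and $|m(\eta)|=1$ by \eqref{one}. Since $R[\eta]=[\xi]$, the class $[\eta]$ runs through $[F]$ as $\xi$ runs through $F$. Therefore $|m|=1$ on the $R$-invariant set $[F]$, which gives $F\subset\Gamma$. Now \eqref{F} and the definition of $\Lambda$ yield $F\subset\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
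(iii)$\Rightarrow$(ii). If $Rw=0$, take $C=\{0,w,-w\}$ in Proposition \ref{main}(i).

(ii)$\Rightarrow$(i). This is Lemma \ref{suff}.

(i)$\Rightarrow$(iii). Let $\Lambda\ni0$ be a spectrum, and take $\lambda_1,\lambda_2,\dots$ from Lemma \ref{levels}. These points are distinct, so Proposition \ref{main}(ii) shows that some power of $R$ annihilates $w$. In dimension two this implies $R^2w=0$.

Suppose that $Rw\ne0$. Then $w,Rw$ is a basis of $\FF_3^2$. Put $x=R^{-1}(\lambda_1-\lambda_2)$. Since $x\in Z-RZ$, we have
\[
\rho(x)=\pm w\pm Rw.
\]
By orthogonality, $x\in R^kZ$ for some $k\ge0$, so also
\[
\rho(x)=\pm R^kw\in\{\pm w,\ \pm Rw,\ 0\}.
\]
This contradicts the independence of $w$ and $Rw$. Hence $Rw=0$.
\end{proof}

The reduction also recovers the corollary of \cite{LW} on nine orthogonal exponentials; see \cite{LDL,CL} for earlier results. The condition in \cite{LW} is that $AMB$ reduce to one of twelve listed matrices. These are the matrices over $\FF_3$ with determinant $-1$ and nonzero trace. Since $AMB$ is similar to $M$ modulo $3$, the result can be stated as follows.

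\begin{cor}
If $3\nmid\det M$, then $n^*(\mu)\le9$. Equality holds if and only if $\det M\equiv-1$ and $\operatorname{tr}M\not\equiv0\pmod3$, as happens for $M=\left[\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right]$.
\end{cor}

\begin{proof}
By Proposition \ref{main}(iii), $n^*(\mu)\le9$, with equality exactly when $\Omega=\FF_3^2\setminus\{0\}$. By \eqref{w}, this means that $R$ permutes the four lines through $0$ in a single cycle, or equivalently that $R^2$ fixes none of them. Over $\FF_3$ we have $R^2=tR-\delta I$, where $t=\operatorname{tr}M$ and $\delta=\det M$. So the condition is that $t\ne0$ and $R$ has no eigenvalue in $\FF_3$. For $t\ne0$, the discriminant $t^2-4\delta=1-\delta$ is a nonsquare exactly when $\delta=-1$.
\end{proof}

\begin{ex}
For $D=\{(0,0)^t,(1,0)^t,(0,2)^t\}$, the motivating example of \cite{LW}, we have $w=(1,1)^t$. Thus $\mu_{M,D}$ is spectral exactly when both column sums of $M$ are divisible by $3$.
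\end{ex}

The hypothesis $3\nmid\det B$ cannot be removed from Theorem \ref{C}, as the final example of \cite{LW} shows. The remaining non-collinear digit sets are treated in \cite{CL,LZWC}.

\end{document}
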